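\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\K{K\"ahler }
\def\KE{K\"ahler-Einstein }
\def\KR{K\"ahler-Ricci }
\def\Ric{\text{\rm Ric}}
\def\ddb{\sqrt{-1}\partial\bar\partial}
\def\p{\partial}
\def\tr{\operatorname{tr}}
\def\e{\epsilon}

\begin{document}

\title[K\"ahler-Ricci flow on Stein manifolds]
{A short construction of the K\"ahler-Ricci flow on negatively curved Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M.-C. Lee proved that if a Stein manifold carries a complete \K metric with
holomorphic sectional curvature at most $-\kappa<0$, then every \K metric on it
is the initial value of an instantaneously complete long-time \KR flow. We give
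a short proof. Pseudolocality is replaced by one linear maximum principle, which
bounds the metric locally from both sides and for all time.
\end{abstract}

\maketitle

\section{introduction}

Wu and Yau \cite{WuYau} showed that a complete \K manifold whose holomorphic
sectional curvature lies between two negative constants has a complete negative
\KE metric. Tong \cite{Tong} obtained this metric from the \KR flow, and Huang,
Lee, Tam and Tong \cite{HLTT} replaced the lower curvature bound by a condition
on an exhaustion function. For Stein manifolds, Lee \cite{Lee} needed neither
assumption. He derived the \KE metric from \cite[Theorem 5.1]{HLTT} and the
existence theorem below. The purpose of this note is to give a simpler proof of
that theorem.

\begin{thm}[Lee]\label{main}
Let $M^n$ be a Stein manifold carrying a complete \K metric $h$ with holomorphic
sectional curvature $H_h\leq-\kappa<0$, and let $g_0$ be an arbitrary \K metric
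on $M$. Then the \KR flow has a smooth solution $g(t)$ on $M\times[0,+\infty)$
with $g(0)=g_0$ and
$$g(t)\geq \frac{(n+1)\kappa t}{2n}\,h.$$
In particular, $g(t)$ is complete for every $t>0$.
\end{thm}

As in \cite{Lee}, and in the work of Giesen and Topping \cite{GiesenTopping} on
surfaces, the solution is a limit of complete flows on an exhaustion of $M$. The
difficulty is to bound these flows down to $t=0$, independently of the domain.
Lee does this with a version \cite{HeLee} of Perelman's pseudolocality theorem
\cite{Perelman}, and treats later times separately. His proof also uses the \KE
metrics of Cheng and Yau \cite{ChengYau}, the existence theorem of Chau and Lee
\cite{ChauLee}, and the maximum principle for complete flows of
\cite[Lemma 5.1]{HLTT}.

We use none of these results. If $u$ is the potential of an approximating flow,
we prove on each compact set that
\begin{equation}\label{key}
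a\tr_gh+\log\frac{\det g}{\det g_0}\leq n+\frac ut\qquad\text{for all }t>0,
\end{equation}
with $a>0$ independent of the domain. The left side is large whenever an
eigenvalue of $g$ is small or large, and the right side decreases as the domain
grows. So \eqref{key} gives the whole estimate at once. Apart from the pointwise
Schwarz inequality \eqref{schwarz}, we quote two general facts about the flow.
One is the interior derivative estimate of Sherman and Weinkove
\cite{ShermanWeinkove}, which Lee also uses. The other is the existence criterion
of Lott and Zhang \cite{LottZhang} for metrics of bounded curvature. It is applied
to one precompact domain at a time and supplies no uniform bound.

The ingredients have a history. The function $u-t\dot u+nt$ used below is
standard; see \cite{TianZhang} and \cite[\S2]{HLT}. The boundary model in Section
\ref{approx} and the use of decreasing potentials on an exhaustion go back to
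\cite{ChengYau}, and the device of changing the initial metric only near the
boundary is used in \cite{LeeTam}. Flows on pseudoconvex domains are studied in
\cite{GeLinShen,Ganguly}. The closest local estimates that we know are
\cite[Theorem 2.1]{ChauLee}, which assumes $|\mathrm{Rm}|\leq C/t$ and a two-sided
bound on the potential, and \cite[Theorem 1.2]{HLT}, which assumes global bounds
on the reference and initial metrics. Our contribution is the inequality
\eqref{key} and its proof in Lemma \ref{local}.

\section{a-priori estimates for the potential}

Write $\omega,\omega_0,\omega_h$ for the \K forms of $g,g_0,h$. The \KR flow is
$\p_t\omega=-\Ric(\omega)=\ddb\log\det g$. Along a solution we put
$$\Box=\p_t-g^{i\bar j}\p_i\p_{\bar j},\qquad S=\tr_gh,\qquad
c=\frac{(n+1)\kappa}{2n}.$$
Let $\tilde R$ be the curvature tensor of $h$, so that
$\tilde R(X,\bar X,X,\bar X)\leq-\kappa|X|_h^4$. The parabolic Schwarz
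computation (see \cite{SongWeinkove}) and Royden's lemma \cite[p.~552]{Royden}
give, at each point of any \KR flow,
\begin{equation}\label{schwarz}
\Box S\leq g^{i\bar j}g^{k\bar l}\tilde R_{i\bar jk\bar l}\leq-cS^2.
\end{equation}

Let $U\Subset M$ be open. We call a smooth solution $\omega(t)$ on
$U\times[0,+\infty)$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\omega(0)=\omega_0+\ddb\psi$ with $\psi\geq0$ smooth and
plurisubharmonic;
\item[(b)] $\psi\to+\infty$ and $\tr_{g(0)}h\to0$ as $x\to\p U$;
\item[(c)] $\omega(t)$ is uniformly equivalent to $\omega(0)$ on
$U\times[0,T]$ for each $T<+\infty$.
\end{enumerate}
For such a flow define
$$u=\psi+\int_0^t\log\frac{\omega(s)^n}{\omega_0^n}\,ds,\qquad
G=u-t\dot u+nt.$$
Integrating the flow equation gives
\begin{equation}\label{potential}
\omega=\omega_0-t\Ric(\omega_0)+\ddb u,\qquad
\dot u=\log\frac{\omega^n}{\omega_0^n}.
\end{equation}
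Hence $\p_tG=n+t\tr_\omega\Ric(\omega)$ and
$\ddb G=\omega-\omega_0+t\Ric(\omega)$, so that
\begin{equation}\label{evo-G}
\Box G=\tr_\omega\omega_0>0.
\end{equation}
By (c) and $\omega(0)\geq\omega_0$, the functions $u-\psi$ and
$G-\psi=nt+\int_0^t\log\big(\omega(s)^n/\omega(t)^n\big)\,ds$ are bounded below on
$U\times[0,T]$. Thus (b) and (c) give, uniformly in $t\in[0,T]$,
\begin{equation}\label{boundary}
u\to+\infty,\qquad G\to+\infty,\qquad S\to0\qquad\text{as }x\to\p U.
\end{equation}
This ensures that the extrema considered below are attained.

\begin{lma}\label{global}
An admissible flow satisfies $G\geq0$ and $ctS\leq1$.
\end{lma}
\begin{proof}
By \eqref{boundary}, $G$ attains its minimum on $U\times[0,T]$. By \eqref{evo-G}
it does so at $t=0$, where $G=\psi\geq0$. Likewise $tS$ attains a positive maximum
on $U\times[0,T]$, necessarily at a positive time. At that point \eqref{schwarz}
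gives $0\leq\Box(tS)\leq S(1-ctS)$.
\end{proof}

The next lemma is the main estimate. The strict positivity in \eqref{evo-G} is
enough to absorb both a cutoff function and the error in $\Box(tS)\leq S$.

\begin{lma}\label{local}
Let $K\subset V\Subset M$ with $K$ compact and $V$ open. There is
$a=a(K,V,g_0,h,\kappa)>0$ such that every admissible flow on a set
$U\supset\overline V$ satisfies \eqref{key} on $K\times(0,+\infty)$.
\end{lma}
\begin{proof}
Fix a smooth function $\chi\geq0$ on $M$ with $\chi=0$ on $K$ and $\chi=1$ on
$\p V$. Choose $\e>0$ so small that $\e(\ddb\chi+c\,\omega_h)<\omega_0$ on
$\overline V$, and consider
$$Q=G+\e(\chi-ctS).$$
By \eqref{evo-G} and $\Box(tS)\leq S=\tr_\omega\omega_h$, we have
$$\Box Q\geq\tr_\omega\left(\omega_0-\e\ddb\chi-\e c\,\omega_h\right)>0$$
on $V\times[0,+\infty)$. At $t=0$ we have $Q=\psi+\e\chi\geq0$, and on $\p V$ we
have $Q\geq0$ by Lemma \ref{global}. The maximum principle gives $Q\geq0$ on
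$\overline V\times[0,+\infty)$. On $K$ this reads
$$\e ctS\leq u-t\dot u+nt.$$
Dividing by $t$ gives \eqref{key} with $a=\e c$.
\end{proof}

The right side of \eqref{key} is controlled by comparison.

\begin{lma}\label{compare}
Let $\omega$ and $\omega'$ be admissible flows on $U$ and
$U'\supset\overline U$, with potentials $u$ and $u'$. If $u'\leq u$ on
$U\times\{0\}$, then $u'\leq u$ on $U\times[0,+\infty)$.
\end{lma}
\begin{proof}
Let $\eta>0$. Since $u'$ is bounded on $\overline U\times[0,T]$, \eqref{boundary}
shows that $u'-u-\eta t$ attains its maximum on $U\times[0,T]$. If this happened
at a positive time, then at that point $\dot u'\geq\dot u+\eta$ and
$\ddb u'\leq\ddb u$. By \eqref{potential}, the second inequality gives
$\omega'\leq\omega$ and hence $\dot u'\leq\dot u$, a contradiction. So
$u'-u\leq\eta t$, and we let $\eta\to0$.
\end{proof}

For derivatives we quote \cite[Corollary 1.2]{ShermanWeinkove}, in the form
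where the constants may depend on the initial metric.

\begin{prop}[Sherman--Weinkove]\label{interior}
Let $W\subset M$ be open, and let $g(t)$ solve the \KR flow on $W\times[0,T]$
with $g(0)=g_0$ and $\Lambda^{-1}h\leq g(t)\leq\Lambda h$. For each compact
$L\subset W$ and each $l\geq0$, the norm $|\nabla_h^lg|_h$ is bounded on
$L\times[0,T]$ by a constant depending only on $l,L,W,T,\Lambda,g_0$ and $h$.
\end{prop}

\section{approximation on sublevel sets}\label{approx}

This section produces admissible flows. Since $M$ is Stein, it has a smooth
strictly plurisubharmonic exhaustion function $\rho$ \cite{Grauert}. Fix a smooth
nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on
$[-\frac12,+\infty)$. Then $\beta(s)=\int_{-1}^s\zeta(\tau)|\tau|^{-1}d\tau$ is
nonnegative, nondecreasing and convex on $(-\infty,0)$. For a regular value
$R>\min\rho$, put
$$U_R=\{\rho<R\},\qquad\psi_R=\beta(\rho-R),\qquad
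\hat\omega=\omega_0+\ddb\psi_R.$$
The function $\psi_R$ is plurisubharmonic and vanishes on $\{\rho\leq R-1\}$.
Write $\delta=R-\rho$. Where $0<\delta<\frac12$, we have
$\psi_R=-\log\delta+\text{const}$ and
\begin{equation}\label{model}
\hat\omega=\omega_0+\frac{\ddb\rho}{\delta}
+\frac{\sqrt{-1}\,\p\rho\wedge\bar\p\rho}{\delta^2}.
\end{equation}
In particular $\tr_{\hat g}h=O(\delta)$, so conditions (a) and (b) hold. The
following computation is essentially that of \cite[\S1]{ChengYau}. Constants in
this section may depend on $R$.

\begin{lma}\label{geometry}
The metric $\hat\omega$ is complete on $U_R$. Its curvature, the function $\rho$,
and all their covariant derivatives are bounded with respect to $\hat\omega$.
Moreover, $\Ric(\hat\omega)\leq A\ddb\rho$ for some constant $A$.
\end{lma}
\begin{proof}
Only a neighborhood of $\p U_R$ matters. There \eqref{model} gives
$|\p\psi_R|_{\hat g}\leq1$, and completeness follows because $\psi_R$ exhausts
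$U_R$.

Let $p\in U_R$ be close to $\p U_R$ and set $s=\delta(p)$. Cover $\p U_R$ by
finitely many charts. A translation and a unitary rotation of one of them give
coordinates $z=(z',z_n)$ centered at $p$, on a ball of fixed radius, with
$\p\rho(p)=b\,dz_n$. Since $R$ is a regular value, $C^{-1}\leq|b|\leq C$. Put
$z=(\sqrt s\,w',sw_n)$ and regard $v=\delta/s$ as a function on $\{|w|\leq1\}$.
Then $v(0)=1$ and $|dv(0)|\leq C$. Each derivative of $v$ of order at least two is
bounded independently of $p$, because each differentiation contributes a factor
at most $\sqrt s$. Hence $\frac12\leq v\leq\frac32$ on a $w$-ball of fixed radius.
On that ball, $\rho$ and the coefficients of $\hat\omega=\omega_0-\ddb\log v$ are
bounded in every $C^l$, independently of $p$. At $w=0$, \eqref{model} gives
$$\hat\omega\geq C^{-1}\sqrt{-1}\sum_{j<n}dw_j\wedge d\bar w_j
+|b|^2\sqrt{-1}\,dw_n\wedge d\bar w_n,$$
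so the inverse metric is bounded there as well. This bounds the curvature, $\rho$
and their covariant derivatives at $p$.

Finally, $\alpha=\ddb\rho+\delta\omega_0$ is positive on $\overline{U_R}$, and
\eqref{model} gives
$$\hat\omega^n=\delta^{-n-1}\left(\delta+|\p\rho|_\alpha^2\right)\alpha^n$$
near $\p U_R$. As $\p\rho\neq0$ on $\p U_R$, we can write
$\hat\omega^n=e^{(n+1)\psi_R+\phi}\omega_0^n$ with $\phi$ smooth on
$\overline{U_R}$. Since $\psi_R$ is plurisubharmonic,
$\Ric(\hat\omega)\leq\Ric(\omega_0)-\ddb\phi\leq A\ddb\rho$ for large $A$.
\end{proof}

\begin{prop}\label{exist}
There is an admissible flow on $U_R$ with $\psi=\psi_R$.
\end{prop}
\begin{proof}
We use the criterion of Lott and Zhang \cite[Theorem 4.1 and \S3]{LottZhang}. Let
$\hat\omega$ be a complete \K metric with bounded curvature. Suppose that for each
$T>0$ there is a function $F_T$, bounded together with all its covariant
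derivatives, such that
$$e^{-T}\hat\omega-(1-e^{-T})\Ric(\hat\omega)+\ddb F_T$$
is a \K form uniformly equivalent to $\hat\omega$. Then the normalized flow
$\p_t\tilde\omega=-\Ric(\tilde\omega)-\tilde\omega$ with
$\tilde\omega(0)=\hat\omega$ has a smooth solution for all $t\geq0$, with bounded
curvature on bounded time intervals.

By Lemma \ref{geometry}, this applies with $F_T=(1-e^{-T})A\rho$ on each of the
finitely many components of $U_R$. Then
$\omega(t)=(1+t)\,\tilde\omega(\log(1+t))$ solves the \KR flow from $\hat\omega$,
and the curvature bound gives (c).
\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Sard's theorem, choose regular values $R_1<R_2<\cdots$ of $\rho$ with
$R_1>1+\min\rho$ and $R_m\to+\infty$. Let $g_m(t)$ be the flow on $U_{R_m}$ given
by Proposition \ref{exist}, and let $u_m$ be its potential.

Fix $k$ and $T<+\infty$, and put $K=\{\rho\leq R_k-1\}$. For $m>k$ we have
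$\psi_{R_m}\leq\psi_{R_k}$ on $U_{R_k}$, so $u_m\leq u_k$ there by Lemma
\ref{compare}. The fixed function $u_k$ is smooth and vanishes on $K\times\{0\}$.
Hence
$$u_m\leq u_k\leq C_1t\qquad\text{on }K\times[0,T],$$
with $C_1$ independent of $m$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues
of $g_m(t)$ with respect to $h$. Lemma \ref{local} with $V=U_{R_k}$ now gives
$$\sum_{i=1}^n\left(\frac a{\lambda_i}+\log\lambda_i\right)
\leq n+C_1+\max_K\log\frac{\det g_0}{\det h}\qquad\text{on }K\times(0,T].$$
The function $\lambda\mapsto a/\lambda+\log\lambda$ is bounded below, and it tends
to $+\infty$ both as $\lambda\to0$ and as $\lambda\to+\infty$. So there is
$\Lambda$, independent of $m>k$, such that
$$\Lambda^{-1}h\leq g_m(t)\leq\Lambda h\qquad\text{on }K\times[0,T].$$

On $W=\{\rho<R_k-1\}$ we have $g_m(0)=g_0$. Proposition \ref{interior} and the
flow equation therefore bound all space and time derivatives of $g_m$ on compact
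subsets of $W\times[0,T]$, independently of $m$. Since $k$ and $T$ are arbitrary,
a diagonal subsequence converges in $C^\infty_{loc}(M\times[0,+\infty))$ to a
solution $g(t)$ of the \KR flow with $g(0)=g_0$. Lemma \ref{global} gives
$g_m(t)\geq cth$, and so $g(t)\geq cth$. As $h$ is complete, so is $g(t)$ for
$t>0$.
\end{proof}

\begin{rem}
The completeness of $h$ enters only in the last sentence, and its curvature only
through \eqref{schwarz}. So the proof also covers the variants pointed out in
\cite{Lee}, where $h$ is incomplete, or is Hermitian with real bisectional
curvature bounded above by a negative constant.
\end{rem}

\begin{rem}
The potentials $u_m$ decrease with $m$, and by \eqref{potential} their limit
determines $g(t)$. Hence the whole sequence $g_m(t)$ converges.
\end{rem}

\end{document}
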